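\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\restriction}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pw}{\mathcal{P}(\omega)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Cofinal maps on p-points and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dobrinen and Todorcevic that Tukey
reductions from a p-point are witnessed by continuous monotone maps.
The p-point property makes the natural extension of a monotone map continuous
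at the finite sets, and Baire category carries this continuity to all subsets
of a member of the ultrafilter.
The same two steps show that the canonization of monotone maps characterizes
the non-meager p-filters.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Order each ultrafilter on $\om$ by reverse inclusion, so that its cofinal
subsets are its bases.
A map from an ultrafilter $\U$ to an ultrafilter $\V$ is {\em cofinal} if it
carries every base of $\U$ to a base of $\V$.
When such a map exists, $\V$ is {\em Tukey reducible} to $\U$, in symbols
$\V\le_T\U$.
A map $f$ between families of sets is {\em monotone} if $A\sse B$ implies
$f(A)\sse f(B)$.

This ordering goes back to Tukey \cite{Tukey40}, and its study on ultrafilters
to Isbell \cite{Isbell65}.
One obstacle to working with it is that there are $2^{\mathfrak c}$ maps to
consider.
Solecki and Todorcevic \cite{ST04} obtained definable reductions for a class
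of directed sets which includes the p-points.
Dobrinen and Todorcevic then showed that, for p-points, continuous maps
suffice.
The following is Theorem~20 of \cite{DT11}, together with the stronger form
recorded in the remark after it.
We write $\U\re X$ for $\{A\in\U:A\sse X\}$.

\begin{thm}[Dobrinen and Todorcevic \cite{DT11}]\label{thm.main}
Let $\U$ be a p-point on $\om$.
\begin{enumerate}
\item For each monotone $f:\U\to\Pw$ there are $X\in\U$ and a continuous
monotone $f^*:\Pw\to\Pw$ such that $f^*(A)=f(A\cap X)$ for all $A\in\U$.
In particular, the restriction of $f$ to $\U\re X$ is continuous.
\item If this $f$ is a cofinal map into an ultrafilter $\V$, then so is
$f^*\re\U$.
\item For each ultrafilter $\V\le_T\U$ on $\om$, some continuous monotone map
on $\Pw$ restricts to a cofinal map from $\U$ into $\V$.
\end{enumerate}
\end{thm}

Much of the Tukey theory of p-points rests on this theorem; see
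\cite{Dobrinen15}.
Analogues have been found for basically generated ultrafilters \cite{RT12},
for Fubini iterates of p-points \cite{Dobrinen20}, for p-points on measurable
cardinals \cite{BD23}, and for topological Ramsey spaces (see \cite{UY26} for
a recent version).

The proof in \cite{DT11} builds a decreasing sequence of members of $\U$, the
$n$-th of which decides an initial segment of $f$ over every subset of $n$.
It takes a pseudointersection, fits a partition of $\om$ into intervals to the
sequence, and discards alternate intervals.
A computation with initial segments gives continuity on $\U\re X$.
The map is then extended to $\U$ and to $\Pw$, with continuity checked again
each time.
The later treatment in \cite{Dobrinen20} quotes the first part of this
argument and handles the extension by a separate lemma on finitary
approximations.

In this paper we extend $f$ to $\Pw$ at the start and only ask for continuity
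{\em at the finite sets}.
This comes from a single pseudointersection (Lemma~\ref{lem.finite}).
The rest is a general fact, which involves neither monotonicity nor p-points:
a map which is continuous at the finite sets is continuous at every subset of
a generic set (Lemma~\ref{lem.generic}).
Each lemma is proved in one paragraph.
There is no decreasing sequence, no interval partition, no computation with
initial segments and no extension left to perform.
Beyond the definitions we use only compactness and the Baire category theorem,
which takes over the diagonalization done by hand in \cite{DT11}.

The ingredients have precedents.
The choice of countably many witnesses in Lemma~\ref{lem.finite} is taken from
\cite{DT11}.
The extension $\bar f$ defined below appears in
\cite[proof of Theorem~2.5]{Dobrinen20}, and its restriction to finite sets is
Raghavan's map $\psi_\varphi$ from \cite{RT12}.
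Lemma~\ref{lem.generic} is in the spirit of the work on category and monotone
families in \cite{JN76,Talagrand80,Blass94}, and of the lemma of Galvin and
Miller \cite{GM84} on open covers of the finite sets.
What we have not found in the literature is the reduction of
Theorem~\ref{thm.main} to continuity at the finite sets.

\section{Notation and basic facts}\label{sec.facts}

All filters are proper filters on $\om$, and $Y\sse^* A$ means that
$Y\setminus A$ is finite.

\begin{defn}
A filter $\F$ is a {\em p-filter} if for each countable $\mathcal{A}\sse\F$
there is $Y\in\F$ with $Y\sse^*A$ for all $A\in\mathcal{A}$.
A {\em p-point} is an ultrafilter which is a p-filter.
\end{defn}

We give $\Pw$ the Cantor topology, whose basic open sets are obtained by
requiring a set to contain one finite set and to miss another.
The finite sets are dense in this space.
A map $g:\Pw\to\Pw$ is continuous at $Z$ exactly when, for each $k$, the truth
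value of ``$k\in g(W)$'' is constant for $W$ in some neighborhood of $Z$.

The next two facts are well known (see \cite{Sierpinski38} and
\cite[Fact~6]{DT11}).
We prove them to keep the argument self-contained.

\begin{fact}\label{fact.nonmeager}
No ultrafilter is a meager subset of $\Pw$.
\end{fact}

\begin{proof}
Complementation is a homeomorphism of $\Pw$ taking $\U$ onto $\Pw\setminus\U$.
If $\U$ were meager, then $\Pw$ would be too, contrary to the Baire category
theorem.
\end{proof}

\begin{fact}\label{fact.monotone}
Let $\U$ and $\V$ be ultrafilters.
A monotone map from $\U$ into $\V$ with cofinal range is cofinal, and such a
map exists whenever $\V\le_T\U$.
\end{fact}

\begin{proof}
If $f$ is monotone and $f(A)\sse V$, then every base of $\U$ has a member
$B\sse A$, and $f(B)\sse V$.
This proves the first assertion.
For the second, let $c:\U\to\V$ be cofinal and put
$f(A)=\bigcup\{c(B):B\in\U\re A\}$.
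Then $f$ is monotone, and $f(A)\in\V$ because $c(A)\sse f(A)$.
Given $V\in\V$, the family $\{B\in\U:c(B)\not\sse V\}$ is not a base of $\U$,
since its image is not a base of $\V$.
So some $A\in\U$ includes no member of this family, and $f(A)\sse V$.
\end{proof}

\begin{defn}
For a filter $\F$ and a monotone map $f:\F\to\Pw$, let
\[
\bar f(Z)=\bigcap\{f(A):Z\sse A\in\F\}\qquad(Z\sse\om).
\]
\end{defn}

The map $\bar f$ is monotone on $\Pw$, and it agrees with $f$ on $\F$.

\section{Continuous cofinal maps}\label{sec.proof}

The first lemma is the only place where the p-point property is used.

\begin{lem}\label{lem.finite}
Let $\F$ be a p-filter and let $f:\F\to\Pw$ be monotone.
There is $Y\in\F$ such that the map $g(Z)=\bar f(Z\cap Y)$ is continuous at
every finite set.
\end{lem}

\begin{proof}
For each finite $s\sse\om$ and each $k\notin\bar f(s)$, choose $A_{s,k}\in\F$
with $s\sse A_{s,k}$ and $k\notin f(A_{s,k})$.
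Take $Y\in\F$ almost contained in each of these countably many sets.
Now fix a finite set $t$ and $k<\om$, and let $s=t\cap Y$.
If $k\in g(t)$, then $k\in g(Z)$ for all $Z$ containing $t$.
If $k\notin g(t)$, then $k\notin g(Z)$ for all $Z$ missing the finite set
$Y\setminus A_{s,k}$, since such $Z$ satisfy $Z\cap Y\sse A_{s,k}$.
In either case the condition on $Z$ defines an open set to which $t$ belongs.
\end{proof}

In the second lemma $g$ is an arbitrary function.

\begin{lem}\label{lem.generic}
Suppose $g:\Pw\to\Pw$ is continuous at every finite set.
Then for all but a meager set of $X\sse\om$, the map $g$ is continuous at
every subset of $X$.
\end{lem}

\begin{proof}
Let $\mathcal{C}_k$ be the boundary of $\{Z:k\in g(Z)\}$, so that
$\bigcup_{k<\om}\mathcal{C}_k$ is the set of points at which $g$ is
discontinuous.
Each $\mathcal{C}_k$ is compact and has no finite member.
The same is then true of its upward closure, which is the image of
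$\mathcal{C}_k\times\Pw$ under the continuous map $(Z,W)\mapsto Z\cup W$.
Since the finite sets are dense, this upward closure is nowhere dense.
Any $X$ outside these countably many nowhere dense sets is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
(1) Take $Y$ and $g$ from Lemma~\ref{lem.finite}.
Since $\U$ is not meager, Lemma~\ref{lem.generic} gives $X\in\U$ such that $g$
is continuous at every subset of $X$.
Replacing $X$ by $X\cap Y$, we may assume $X\sse Y$.
Then
\[
f^*(Z)=g(Z\cap X)=\bar f(Z\cap X)
\]
is continuous and monotone on $\Pw$, and $f^*(A)=f(A\cap X)$ for $A\in\U$.

(2) For $A\in\U$ we have $f^*(A)=f(A\cap X)\in\V$ and $f^*(A)\sse f(A)$.
So $f^*\re\U$ is a monotone map into $\V$ with cofinal range, and
Fact~\ref{fact.monotone} applies.

(3) Apply (1) and (2) to the map supplied by Fact~\ref{fact.monotone}.
\end{proof}

The proof in \cite{DT11} also describes $f^*$ in terms of initial segments,
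and some applications use that description.
It follows from the theorem by compactness.

\begin{cor}\label{cor.finitary}
If $\U$ is nonprincipal and $f$, $X$, $f^*$ are as in
Theorem~\ref{thm.main}(1), then there are $m_0<m_1<\cdots$ such that for all
$Z\sse\om$ and $k<\om$,
\[
f^*(Z)\cap(k+1)=f\bigl((Z\cap X\cap m_k)\cup(X\setminus m_k)\bigr)\cap(k+1).
\]
\end{cor}

\begin{proof}
As $f^*$ is uniformly continuous, we can choose increasing $m_k$ so that
$f^*(Z)\cap(k+1)$ depends only on $Z\cap m_k$.
Replace $Z$ by $(Z\cap m_k)\cup[m_k,\om)$, which belongs to $\U$, and use
$f^*(A)=f(A\cap X)$.
\end{proof}

\begin{rem}
One cannot in general take $m_k=k+1$.
For $f(A)=\{k:k+1\in A\}$ and any $k+1\in X$, the sets $X$ and
$X\setminus\{k+1\}$ agree below $k+1$, while their images differ at $k$.
\end{rem}

\section{A characterization of non-meager p-filters}\label{sec.char}

The proof of Theorem~\ref{thm.main}(1) used two properties of $\U$: it is a
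p-filter, and it is not meager.
We now show that both are necessary.
Other characterizations of this class of filters may be found in \cite{KMZ15}.
We shall need the following result, which plays no part in
Section~\ref{sec.proof}.

\begin{thm}[Jalali-Naini \cite{JN76}, Talagrand \cite{Talagrand80}]
\label{thm.JNT}
A filter $\F$ containing the cofinite sets is meager if and only if there are
pairwise disjoint finite sets $a_j\sse\om$ $(j<\om)$ such that each member of
$\F$ meets all but finitely many of them.
\end{thm}

\begin{thm}\label{thm.char}
For a filter $\F$ containing the cofinite sets, the following are equivalent.
\begin{enumerate}
\item $\F$ is a non-meager p-filter.
\item For each monotone $f:\F\to\Pw$ there is $X\in\F$ such that
$Z\mapsto\bar f(Z\cap X)$ is continuous on $\Pw$.
\item For each monotone $f:\F\to\Pw$ there is $X\in\F$ such that the
restriction of $f$ to $\F\re X$ is continuous.
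\end{enumerate}
\end{thm}

\begin{proof}
The proof of Theorem~\ref{thm.main}(1) shows that (1) implies (2), and (2)
implies (3) because $\bar f$ extends $f$.
Assume (3).

Given $A_n\in\F$ $(n<\om)$, let $f(A)=\{n:A\not\sse A_n\}$ and take $X$ as in
(3).
For fixed $n$, the sets $B_m=(X\cap A_n)\cup(X\setminus m)$ lie in $\F\re X$
and converge to $X\cap A_n$.
Since $n\notin f(X\cap A_n)$, there is $m$ with $n\notin f(B_m)$, and so
$X\setminus m\sse A_n$.
Thus $\F$ is a p-filter.

Suppose $\F$ is meager, and take sets $a_j$ as in Theorem~\ref{thm.JNT}.
Let
\[
f(A)=\{k:A\cap a_j\ne\emptyset\text{ for all }j\ge k\}.
\]
This map is monotone.
Given any $X\in\F$, pick $k\in f(X)$.
The sets $X\setminus a_j$ lie in $\F\re X$ and converge to $X$, but
$k\notin f(X\setminus a_j)$ for $j\ge k$.
This contradicts (3).
\end{proof}

\section{Concluding remarks and problems}\label{sec.problems}

Theorem~\ref{thm.char} concerns the continuity of a given monotone map below a
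member of the filter.
It does not address the weaker property in Theorem~\ref{thm.main}(3), where
the map may be replaced by another.

\begin{question}
For which meager p-filters $\F$ is every Tukey reduction from $\F$ to another
filter witnessed by a continuous monotone map on $\Pw$?
\end{question}

Section~6 of \cite{DT11} contains a counterpart of Theorem~\ref{thm.main} for
block-basic ultrafilters on $\mathrm{FIN}$.
Nonprincipal ultrafilters of this kind are not p-points, so
Lemma~\ref{lem.finite} does not apply to them as it stands.

\begin{question}
Can that counterpart be obtained from continuity at the finite block sequences
by a category argument?
\end{question}

\end{document}
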